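\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\td}{td}
\title[Exotic natural transformations]
{Exotic Natural Transformations\\ from Self-Dual Sheaves to Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Yokura conjectured that every natural transformation from the cobordism
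group of self-dual constructible complexes to rational homology is a
combination of components of the $L$-class. For complex algebraic
varieties we show that this fails in every positive degree. In
particular, the $L$-class transformation is not determined by its values
on nonsingular varieties. We also disprove his companion conjecture on
the motivic Hirzebruch class.
\end{abstract}
\maketitle

\section{Introduction}

The $L$-class of Cappell and Shaneson \cite{cs} and the motivic
Hirzebruch class $T_y$ of Brasselet, Sch\"urmann and Yokura \cite{bsy}
commute with proper pushforward, and on a nonsingular variety they reduce
to characteristic classes of the tangent bundle. The first is defined on
the cobordism group $\Omega(X)$ of self-dual constructible complexes, the
second on the Grothendieck group $K(X)$ of varieties over $X$. One may
ask how far pushforward alone determines them. It determines MacPherson's
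Chern class in rational homology, up to one scalar in each degree
\cite{kmy}. Yokura proved the same for the Todd class of coherent sheaves
(see \cite[Thm.~6.2]{yokura}), and he conjectured it for $T_y$
\cite[\S6]{yokura} and for $L$ \cite[Conj.~6.5]{yokura}.

Both conjectures are false. On $K$ there are natural transformations
taking any automorphism-invariant value on a given nonsingular projective
variety without rational curves. On $\Omega$ the conjecture holds in
degree zero, but in each positive degree there is a nonzero natural
transformation that kills the class of every nonsingular variety. Adding
it to $L$ gives a second normalized $L$-class. (This does not conflict
with the characterization in \cite{cs}, which uses restriction to
subspaces that need not be algebraic.)

The proof for $K$ is elementary. It combines the birational invariance of
the Todd class with the use of stable birational classes due to Larsen
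and Lunts \cite{ll}. The proof for $\Omega$ has three steps. We lift the
signature to a zero-cycle, using the twistor modules of Sabbah and
Mochizuki. This is an analogue of the motivic Chern class of a Hodge
module at $y=1$ \cite{bsy}, and it rests on the description of indefinite
unitary local systems by Higgs bundles with an involution, as in Simpson
\cite{simpson}. We then differentiate the zero-cycle in the manner of
Mumford \cite{mumford}. The result is natural only for morphisms defined
over a subfield of $\C$, and the last step removes this restriction by an
isomonodromic deformation.

\section{The functors}

Varieties are complex and reduced, possibly reducible, and projective
until the closing remarks. Homology has rational coefficients unless
others are shown. We write $G_0$ for the Grothendieck group of coherent
sheaves and $A_0$ for zero-cycles modulo rational equivalence, tensored
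with $\Q$. We use three further covariant functors.

\begin{itemize}
\item {\bf Varieties over $X$.} By Bittner's theorem \cite{bittner},
$K(X)$ is generated by the classes $[Y\to X]$ with $Y$ nonsingular,
connected and projective. The relations are
$[\widetilde Y]-[E]=[Y]-[C]$, where $\widetilde Y$ is the blowup of $Y$
along a nonsingular connected center $C$ and $E$ is the exceptional
divisor.

\item {\bf Self-dual complexes.} Let $\omega_X$ be the topological
dualizing complex. A {\em self-dual complex} is a bounded algebraically
constructible complex $M$ of $\Q$-vector spaces with a perfect symmetric
or skew-symmetric pairing $M\otimes M\to\omega_X$. The group $\Omega(X)$
is the direct sum of the two corresponding Witt (or cobordism) groups
\cite{youssin}, \cite{bsy}. If $Y$ is nonsingular of dimension $n$, we
write $[Y]\in\Omega(Y)$ for the class of $\Q_Y[n]$.

\item {\bf Hermitian complexes.} The group $W(X)$ is the Witt group of
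constructible complexes of $\C$-vector spaces with a perfect hermitian
pairing. Extending scalars, and multiplying skew-hermitian pairings by
$\sqrt{-1}$, gives a natural transformation $\Omega\to W$.
\end{itemize}

We recall the structure of these Witt groups \cite{youssin}, \cite{sw}.
A complex with a perfect pairing has the same class as its perverse
cohomology in degree zero. Each group is the direct sum, over the
isomorphism classes of simple perverse sheaves $P$ isomorphic to their
(conjugate) duals, of the subgroups generated by the forms on $P$. In the
hermitian case a form on $P$ is unique up to a real scalar, and the
corresponding summand is infinite cyclic.

\section{Varieties without rational curves}

\begin{theorem}\label{flex}
Let $Z$ be a nonsingular connected variety containing no rational curve,
and let $\gamma\in H_*(Z)$ be invariant under the automorphisms of $Z$.
There is a natural transformation $\tau:K\to H_*$ such that
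$\tau[Z\to Z]=\gamma$, and $\tau[Y\to Y]=0$ for every nonsingular
connected $Y$ not stably birational to $Z$.
\end{theorem}

\begin{proof}
Write $\td(Y)\in H_*(Y)$ for the Todd class. There is a unique
$\alpha\in H^*(Z)$ with $\gamma=\alpha\frown\td(Z)$, and it is invariant.

Suppose that $Y\times\PP^a$ is birational to $Z\times\PP^b$. Since $Z$
has no rational curves, the resulting rational map $Y\times\PP^a\to Z$ is
a morphism, and it factors through a morphism $\rho:Y\to Z$. For the same
reason a birational self-map of $Z\times\PP^b$ induces an automorphism of
$Z$. Thus $\rho$ is unique up to an automorphism of $Z$, and
\[
t(Y)=\rho^*\alpha\frown\td(Y)
\]
is well defined. For all other $Y$ put $t(Y)=0$.

Let $\pi:Y'\to Y$ be a blowup with nonsingular center or a projective
bundle. Then $Y'$ is stably birational to $Y$, and when $\rho$ is defined
we may use $\rho\pi$ for $Y'$. Since $R\pi_*\cO_{Y'}=\cO_Y$, the
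Riemann--Roch theorem gives $\pi_*\td(Y')=\td(Y)$. Hence
$\pi_*t(Y')=t(Y)$. The rule $\tau[f:Y\to X]=f_*t(Y)$ therefore respects
Bittner's relations.
\end{proof}

\begin{corollary}
For every $r\geq0$ there is a natural transformation $K\to H_r$ that is
not a $\Q[y]$-linear combination of the components $T_{y,i}$ of $T_y$.
It is not even of the form $\sum_i\phi_i(T_{y,i})$ with $\Q$-linear maps
$\phi_i:\Q[y]\to\Q[y]$.
\end{corollary}

\begin{proof}
Let $Z$ be a product of $r+1$ nonisomorphic curves of genus three without
automorphisms. Then $Z$ has no automorphisms. Apply Theorem~\ref{flex} to
a nonzero $\gamma\in H_r(Z)$ and take the component of degree $r$. It is
nonzero, and it vanishes on all projective spaces.

On the other hand, $T_{y,i}(\PP^n)$ is $[\PP^i]$ times a polynomial in $y$
of degree exactly $n-i$. Indeed, the coefficient of $y^{n-i}$ is, up to
sign, the corresponding coefficient of $\td(\PP^n)$, and this is positive
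because $\binom{x+n}{n}$ has positive coefficients. For fixed $i$ these
polynomials form a basis of $\Q[y]$. So if $\sum_i\phi_i(T_{y,i})$
vanishes on all projective spaces, every $\phi_i$ is zero.
\end{proof}

\section{Twistor modules}

Let $X$ be nonsingular and let $z$ be the coordinate on $\C$. Let $\cR$
be the sheaf of rings on $X\times\C$ generated by the holomorphic
functions and the operators $z\xi$, where $\xi$ is a holomorphic vector
field on $X$. We use right modules, and put
$\Sp(M)=M\otimes^L_{\cD_X}\cO_X$.

By a {\em twistor module} we mean a polarized regular twistor
$\cD$-module of weight zero in the sense of \cite[Ch.~4]{sabbah}; in
\cite{mochizuki} these are called pure imaginary. The polarization
identifies its two underlying $\cR$-modules, so we may write it as a pair
$\cT=(\cM,C)$. Here $\cM$ is a coherent $\cR$-module, and for $z\neq0$
its restriction $M_z$ to $X\times\{z\}$ is a $\cD_X$-module. For $|z|=1$
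the pairing $C$ gives a $\cD_X\otimes\overline{\cD_X}$-linear map
\[
C_z:M_z\otimes\overline{M_{-z}}\longrightarrow\mathfrak C_X
\]
to the currents of top degree, and $C_{-z}$ is the conjugate transpose
of $C_z$. We need two theorems.

\smallskip
(A) {\em The correspondence} (\cite[Ch.~4]{sabbah},
\cite[Ch.~19]{mochizuki}). The functor $\cT\mapsto\Sp(M_1)$ is an
equivalence from twistor modules to semisimple perverse sheaves
(morphisms need not be isometries). A twistor module is an orthogonal sum
of simple ones. A simple one is given by a harmonic bundle on a dense
open subset of its support, and its polarization is unique up to a
positive scalar.

\smallskip
(B) {\em The direct image theorem} \cite[Thm.~6.1.1]{sabbah}. Let
$f:X\to X'$ be a morphism of nonsingular varieties, and let $\cH^i$ be
the cohomology modules of the direct image $f_\dagger\cM$. An ample class
$c$ gives an operator $\lambda=z^{-1}c:\cH^i\to\cH^{i+2}$, and
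$\lambda^l:\cH^{-l}\to\cH^l$ is an isomorphism for $l\geq0$. Put
$\cP_l=\ker(\lambda^{l+1}|\cH^{-l})$. Integration of currents along $f$
gives a pairing $f_\dagger C$ on $\cH^0$. The decomposition
$\cH^0=\bigoplus_m\lambda^m\cP_{2m}$ is orthogonal for this pairing, and
each $(\lambda^m\cP_{2m},(-1)^mf_\dagger C)$ is a twistor module.

\smallskip
Let $j(x,z)=(x,-z)$. If $\cT$ is a twistor module, so is $j^*\cT$. Indeed,
the definition is inductive, by way of nearby cycles. The substitution
conjugates the index of the nearby cycles and changes the sign of their
nilpotent operator $N$. It preserves $N/z$, and with it the positivity
conditions. On harmonic bundles, $j^*$ changes the sign of the Higgs
field.

Applying $\Sp$ to $\mathfrak C_X$ in both the holomorphic and the
antiholomorphic variables gives the de Rham complex of currents. This is
a model of $\omega_X\otimes\C$ in which the trace map is integration.
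Thus $C_1$ induces a pairing
\begin{equation}\label{pairing}
\Sp(M_1)\otimes\overline{\Sp(M_{-1})}\longrightarrow\omega_X\otimes\C,
\end{equation}
whose formation commutes with direct image. It is perfect. To see this we
may assume $\cT$ simple. Then both perverse sheaves are simple, and the
pairing is nonzero at a general point of the support, where it comes from
the harmonic metric. So under (A) the functor $j^*$ corresponds to
conjugate duality.

An {\em involution} of $\cT$ is an isometry $\epsilon:j^*\cT\to\cT$ with
$\epsilon\circ j^*\epsilon=1$. It identifies $M_{-1}$ with $M_1$ and makes
(\ref{pairing}) hermitian. If $\cT$ is supported on a closed subvariety
$Z$, we get a class $w(\cT,\epsilon)\in W(Z)$. The involution also acts on
\[
\Dol(\cM)=\cM\otimes^L_{\cR}\cO_{X\times\{0\}},
\]
the Koszul complex of the coherent $\operatorname{Sym}T_X$-module
$\cM/z\cM$. Its cohomology sheaves are coherent over $\cO_X$, hence
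algebraic. Denote their eigensheaves by $h^i_+$ and $h^i_-$, and put
\[
d(\cM,\epsilon)=\sum_i(-1)^i\bigl([h^i_+]-[h^i_-]\bigr)\in G_0(Z).
\]

\begin{lemma}\label{kappa}
There is a unique homomorphism $\kappa:W(Z)\to G_0(Z)$ such that
$\kappa\,w(\cT,\epsilon)=d(\cM,\epsilon)$ for all twistor modules with
involution on $X$ that are supported on $Z$.
\end{lemma}

\begin{proof}
A simple perverse sheaf is isomorphic to its conjugate dual exactly when
its twistor module satisfies $j^*\cT\cong\cT$. By (A), such an isomorphism
can be scaled first to an isometry and then to an involution
$\epsilon_0$, unique up to sign. Choose one sign for each $\cT$. The
classes $w(\cT,\epsilon_0)$ then form a basis of $W(Z)$, and we define
$\kappa$ on this basis by the required formula. Both $w$ and $d$ change
sign with the involution, so the formula holds for all simple objects.

In general the involution permutes the isotypic components. Two
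components that it interchanges contribute zero to both $w$ and $d$. A
stable component has the form $\cT\otimes V$, with $\cT$ simple and $V$ a
positive definite hermitian space. On it the involution is
$\epsilon_0\otimes e$ for a unitary involution $e$ of $V$. Diagonalizing
$e$ reduces the formula to the simple case.
\end{proof}

\begin{lemma}\label{natural}
The homomorphism $\kappa$ does not depend on the embedding $Z\subset X$,
and it defines a natural transformation $W\to G_0$.
\end{lemma}

\begin{proof}
Let $f:X\to X'$ be a morphism of nonsingular varieties carrying $Z$ into
$Z'$. An involution of $\cT$ acts on each $\cH^i$ and preserves
$f_\dagger C$; we omit it from the notation. It anticommutes with
$\lambda=z^{-1}c$. Hence it preserves each $\cP_l$, and
$d(\lambda^k\cP_l)=(-1)^kd(\cP_l)$ for $0\leq k\leq l$. The isomorphism
$Rf_*\Dol(\cM)\cong\Dol(f_\dagger\cM)$ is equivariant, so in $G_0(Z')$
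\[
f_*d(\cM)=\sum_i(-1)^id(\cH^i)
=\sum_l(-1)^l\sum_{k=0}^l(-1)^kd(\cP_l)=\sum_md(\cP_{2m}).
\]
The class $f_*w(\cT)$ is represented by the perverse cohomology in degree
zero, which corresponds to $(\cH^0,f_\dagger C)$. By (B),
\[
f_*w(\cT)=\sum_m(-1)^m\,w\bigl(\lambda^m\cP_{2m},(-1)^mf_\dagger C\bigr).
\]
Lemma~\ref{kappa} now gives
\[
\kappa f_*w(\cT)=\sum_m(-1)^md(\lambda^m\cP_{2m})=\sum_md(\cP_{2m}).
\]
Thus $\kappa f_*=f_*\kappa$. Given two embeddings of $Z$, apply this to
their product and its two projections; this proves independence. Given a
morphism $Z\to Z'$, embed $Z$ in $X\times X'$ by its graph and project to
$X'$; this proves naturality.
\end{proof}

Let $\ell:\Omega\to A_0$ be the composite of $\Omega\to W$, of $\kappa$,
and of the zero-dimensional component of the Riemann--Roch transformation
\cite[Ch.~18]{fulton}. It is natural.

We now describe the classes on which we will evaluate it. Let
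$A=E_1\times\dots\times E_r$ be a product of elliptic curves. Choose
nontrivial characters $\chi_i$ of $\pi_1(E_i)$ with values in the powers
of $(3+4\sqrt{-1})/5$, a number of modulus one and infinite order. Let
$P_i\in E_i$ be the point for which $\cO(P_i-0)$ is the flat line bundle
of $\chi_i$. The product $\chi$ of these characters acts on
$\Q(\sqrt{-1})$ and defines a rational local system $V$ of rank two on
$A$. Give it the form $\operatorname{Re}(u\bar v)$ if $r$ is even, and
$\operatorname{Im}(u\bar v)$ if $r$ is odd. Let $m_\chi\in\Omega(A)$ be
the class of $V[r]$.

\begin{lemma}\label{values}
If $Y$ is nonsingular, then $\ell[Y]$ is a polynomial in the Chern classes
of $Y$. Moreover
\[
\ell(m_\chi)=\pm2^{r+1}\,([P_1]-[0])\times\dots\times([P_r]-[0]).
\]
\end{lemma}

\begin{proof}
A unitary flat line bundle $\cL$ on a nonsingular variety $Y$ of dimension
$n$ is a harmonic bundle with zero Higgs field. Its module $\cM$ is the
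pullback of $\Omega^n_Y\otimes\cL$ to $Y\times\C$, with the involution
that acts only on $z$. The complex $\Dol(\cM)$ has zero differential. Its
term in degree $-p$ is $\Omega_Y^n\otimes\cL\otimes z^p\bigwedge^pT_Y$, on
which the involution is $(-1)^p$. Therefore
\[
d(\cM)=\sum_p[\Omega_Y^p\otimes\cL].
\]
The case $\cL=\cO_Y$ gives the first assertion.

The complexification of $V$ is the orthogonal sum of the local systems of
$\chi$ and $\bar\chi$. The hermitian form has the same sign on the two if
$r$ is even, and opposite signs if $r$ is odd. Hence
$\kappa(m_\chi)=\pm2^r([\cL]+(-1)^r[\cL^{-1}])$, where $\cL$ is the
exterior product of the $\cO(P_i-0)$. The zero-dimensional part of its
Chern character is $\pm2^{r+1}c_1(\cL)^r/r!$, as asserted.
\end{proof}

\section{Zero-cycles}

Let $k$ be an algebraically closed subfield of $\C$, and let
$D_1,\dots,D_r$ be derivations of $\C$ over $k$, with $r\geq1$. If $Y$ is
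defined over $k$, a point $y\in Y(\C)$ has tangent vectors $D_iy$,
obtained by differentiating its coordinates. The next lemma is a form of
Mumford's construction \cite{mumford}, with the proof of Bloch and
Srinivas \cite{bs}.

\begin{lemma}\label{mu}
For varieties $X$ defined over $k$ there are homomorphisms
$\mu:A_0(X_\C)\to H_r(X_\C;\C)$, natural for morphisms defined over $k$,
such that for nonsingular $Y$
\begin{equation}\label{mudef}
\langle\mu[y],a\rangle=a^{r,0}(D_1y,\dots,D_ry),\qquad a\in H^r(Y_\C;\C).
\end{equation}
Here $a^{r,0}$ is the holomorphic form in the Hodge decomposition of $a$.
The map $\mu$ kills all cycles defined over $k$.
\end{lemma}

\begin{proof}
Formula (\ref{mudef}) is natural for $k$-morphisms of nonsingular
varieties. Any $x\in X(\C)$ is the image of a point $y$ under a
$k$-morphism $g:Y\to X$ with $Y$ nonsingular: resolve the smallest
$k$-subvariety containing $x$. Put $\mu[x]=g_*\mu[y]$. The same
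construction on a fiber product shows that two choices are dominated by a
third. So $\mu$ is well defined and natural on cycles. It kills
$k$-points, since their tangent vectors $D_iy$ are zero.

It remains to treat rational equivalence. The normalization of an
irreducible curve in $X_\C$ lifts to a resolution of the smallest
$k$-subvariety containing the curve. So we may assume that $X$ is
nonsingular. Suppose that $\sum n_\nu[x_\nu]$ is rationally equivalent to
zero. The points and the equivalence are defined over a finitely generated
field $k(B)\subset\C$. We may take $B$ nonsingular and projective, with
the $x_\nu$ given by morphisms $g_\nu:B\to X$. The corresponding
combination of graphs is rationally equivalent to a cycle that does not
dominate $B$. Such a cycle acts by zero on global $r$-forms, because its
image consists of forms that vanish on a dense open set. Thus
$\sum n_\nu g_\nu^*\eta=0$ for every $\eta\in H^0(X,\Omega^r_{X/k})$.
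Contracting with $D_1,\dots,D_r$ gives $\sum n_\nu\mu[x_\nu]=0$.
\end{proof}

\section{Deformations}

Suppose we are given finitely many varieties $X$, finitely many morphisms
$f$ among them, and finitely many self-dual complexes $M$ on them.

\begin{lemma}\label{deform}
The varieties and morphisms are the fibers of projective families
$\cX\to S$ and of morphisms over $S$, all defined over $\Qb$, at a point
$o\in S(\C)$ lying over the generic point of a nonsingular irreducible
affine $\Qb$-variety $S$. For $s$ in a small ball $U\subset S(\C)$ around
$o$ there are self-dual complexes $M_s$ on the fibers $X_s$ with the
following properties.
\begin{enumerate}
\item The restrictions $H^*(\cX_U)\to H^*(X_s)$ are isomorphisms.
\item Every linear relation among the classes of the $M$ and the $Rf_*M$
also holds among the classes of the $M_s$ and the $Rf_{s*}M_s$.
\item If $X$ is nonsingular and $M$ is a shifted local system, then $M_s$
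and its pairing are obtained by parallel transport.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations in (2) form a finitely generated group, and each of them is
witnessed by finitely many constructible complexes and maps between them.
Stratify each $X$ so that all these complexes are constructible. The
varieties, morphisms and strata are defined over a finitely generated
extension of $\Qb$, so they spread out over some $S$.

Refine the stratification of each $\cX$ to a Whitney stratification
$\Sigma$. Then choose a Whitney refinement $\Sigma'$ of each $\Sigma$ such
that every $f$, with its source stratified by $\Sigma$, is a locally
trivial stratified fibration over each stratum of $\Sigma'$
\cite{verdier}. These choices can be made over $\Qb$. The functor $Rf_*$
takes $\Sigma$-constructible complexes to $\Sigma'$-constructible ones,
over any open subset of $S(\C)$. After shrinking $S$, which does not
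remove $o$, all strata are smooth over $S$.

By Thom's first isotopy lemma, $\cX_U$ is homeomorphic over $U$ to
$X\times U$, compatibly with $\Sigma'$. This gives (1). It also shows that
restriction to any fiber $X_s$ is an equivalence on
$\Sigma'$-constructible complexes \cite[Prop.~2.7.8]{ks}. This equivalence
respects tensor products, and it takes the relative dualizing complex to
$\omega_{X_s}$. So $M$ and its pairing extend uniquely to a
$\Sigma$-constructible complex $M_U$ with a pairing, and we let $M_s$ be
its restriction. Then (3) is clear.

The resulting transport from $X$ to $X_s$ is induced by a stratified
homeomorphism, so it preserves duality and the witnessing diagrams. By
proper base change, the $\Sigma'$-constructible complex $Rf_*M_U$ and its
pairing restrict to $Rf_*M$ at $o$ and to $Rf_{s*}M_s$ at $s$. Thus
transport takes the one to the other, and (2) follows.
\end{proof}

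Now let $\mathcal E_1,\dots,\mathcal E_r$ be families of elliptic curves
over $S$, defined over $\Qb$, with algebraically independent
$j$-invariants. Let $\mathcal A$ be their fiber product. Transporting the
characters $\chi_i$ from the fiber at $o$ gives points
$P(s)=(P_1(s),\dots,P_r(s))\in A_s$ for $s\in U$. The following is the
monodromy argument familiar from Manin's theorem of the kernel
\cite{manin}.

\begin{lemma}\label{generic}
There is an $s\in U$ such that $P(s)$ is a generic point of $A_s$ over the
algebraic closure of $\Q(s)$.
\end{lemma}

\begin{proof}
Identify $E_{i,s}$ with $H_1(E_{i,s};\mathbf R/\Z)$. Then $P_i(s)$ is
Poincar\'e dual to $\chi_i$, up to sign. So it is a point of infinite order
with constant real coordinates in a basis of the period lattice. Hence $P$
is a holomorphic section that continues analytically along every path in
$S(\C)$, and its branches at $s$ form the monodromy orbit of $P(s)$.

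Since $S$ dominates the product of the $j$-lines, the monodromy group has
finite index in $SL_2(\Z)^r$. It therefore contains a product of subgroups
of finite index in $SL_2(\Z)$. Such a subgroup contains powers of both
elementary matrices, so its orbit through a point of infinite order is
infinite. The orbit of $P(s)$ thus contains a product of infinite sets,
and is Zariski dense in $A_s$.

A closed subvariety of $\mathcal A$ containing $P(U)$ contains all the
branches, and hence equals $\mathcal A$. So each proper $\Qb$-subvariety
of $\mathcal A$ pulls back under $P$ to a proper analytic subset of $U$.
There are countably many of these. Choose $s$ outside all of them.
\end{proof}

\section{The natural transformations}

\begin{theorem}\label{main}
Let $r\geq1$, and let $A$ be a product of $r$ elliptic curves whose
$j$-invariants are algebraically independent over $\Q$. There is a natural
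transformation $\sigma:\Omega\to H_r$ such that $\sigma(m_\chi)\neq0$ and
$\sigma[Y]=0$ for every nonsingular variety $Y$.
\end{theorem}

\begin{corollary}
The natural transformations $\Omega\to H_r$ are all multiples of the
degree $r$ component of $L$ if and only if $r=0$. There are natural
transformations $\Omega\to H_{2*}$, different from $L$, that assign to
every nonsingular variety its Hirzebruch $L$-class.
\end{corollary}

\begin{proof}[Proof of corollary]
A natural transformation to $H_0$ is determined by its restriction to a
point, and $\Omega(\mathrm{pt})\otimes\Q=\Q$ by the signature. This settles
$r=0$. For $r>0$ take $\sigma$ as in the theorem. If $r$ is odd, the
component of $L$ is zero. If $r$ is even, it is nonzero on $[\PP^{r/2}]$.
In neither case is $\sigma$ a multiple of it. For even $r$, the
transformation $L+\sigma$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of theorem]
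Let $X$ run over a set of representatives for the isomorphism classes of
varieties. Let $T$ be the quotient of the rational vector space
\[
\bigoplus_X\Omega(X)\otimes H^r(X)
\]
by the elements $f_*m\otimes b-m\otimes f^*b$, and by the elements
$[Y]\otimes b$ with $Y$ nonsingular. A linear functional on $T$ is the same
as a natural transformation $\Omega\to H_r$ that kills every $[Y]$. Choose
nonzero classes $a_i\in H^1(E_i)$, and let $a=a_1\times\dots\times a_r$.
It suffices to show that $m_\chi\otimes a$ is nonzero in $T$.

Suppose it is zero. Then in the direct sum there is a finite identity
\begin{equation}\label{relation}
m_\chi\otimes a=\sum_\nu\bigl(f_{\nu*}m_\nu\otimes b_\nu
-m_\nu\otimes f_\nu^*b_\nu\bigr)+\sum_\iota[Y_\iota]\otimes b'_\iota,
\end{equation}
in which each $m_\nu$ is the class of a self-dual complex. Apply
Lemma~\ref{deform} to the varieties, morphisms and complexes that occur
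here, together with the curves $E_i$, their origins, and the projections of
$A$ to them. Shrinking $S$, we may assume that the family of $A$ is a
product of families of elliptic curves, and that the families of the
$Y_\iota$ are smooth.

Expanded in bases of the groups $H^r(X)$, the identity (\ref{relation}) is
a finite set of linear relations in the groups $\Omega(X)\otimes\Q$. By
Lemma~\ref{deform} it therefore holds in the fiber at every $s\in U$. Choose
$s$ as in Lemma~\ref{generic}, pass to that fiber, and drop $s$ from the
notation. Now all the varieties and morphisms in (\ref{relation}) are
defined over an algebraically closed field $k\subset\C$, and
$(P_1,\dots,P_r)$ is a generic point of $A$ over $k$.

The abscissas of the $P_i$, in Weierstrass equations over $k$, are
algebraically independent over $k$. Extend them to a transcendence basis
of $\C$ over $k$, and let $D_1,\dots,D_r$ be the partial derivatives with
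respect to them. Then $D_iP_i\neq0$, and $D_iP_h=0$ for $h\neq i$. Let
$\mu$ be as in Lemma~\ref{mu}, and apply to (\ref{relation}) the functional
\[
m\otimes b\longmapsto\langle\mu\,\ell(m),b\rangle\in\C .
\]
The first sum on the right goes to zero, because $\ell$ is natural and
$\mu$ is natural for morphisms defined over $k$. The second sum goes to
zero because, by Lemma~\ref{values}, each $\ell[Y_\iota]$ is represented by
a cycle defined over $k$.

On the left, expand the product in Lemma~\ref{values}. A point whose $i$th
coordinate is the origin is killed by $D_i$, so it contributes nothing to
(\ref{mudef}). Only $(P_1,\dots,P_r)$ remains, and the value is
\[
\pm2^{r+1}\prod_{i=1}^r a_i^{1,0}(D_iP_i).
\]
Since $a_i$ is real and nonzero, $a_i^{1,0}$ is a nonzero holomorphic form
on $E_i$, and so it vanishes nowhere. The value is therefore nonzero, which
is a contradiction.
\end{proof}

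Yokura states his conjectures with Borel--Moore homology, for varieties
that need not be projective. Our transformations extend to all varieties
and proper morphisms, as follows. Let $F$ be $K$ or $\Omega$, and let
$\tau:F\to H_*$ be natural on projective varieties. For closed $Z\subset X$
the sequence
\begin{equation}\label{loc}
0\to F(Z)\to F(X)\to F(X\setminus Z)\to0
\end{equation}
is exact; for $\Omega$ this follows from the decomposition by simple
perverse sheaves. If $X$ is quasi-projective, lift a class to a projective
closure, apply $\tau$, and restrict to $X$. By (\ref{loc}) the lift does not
matter. A proper morphism extends to the closure of its graph and is
recovered from that extension by base change. This proves independence of
the closure, and naturality.

For arbitrary $X$ we use Chow's lemma and induction on dimension, as in
\cite{kmy}. Let $G(X)$ be the colimit of the groups $F(Y)$ over proper
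morphisms $Y\to X$ with $Y$ quasi-projective. It suffices to show that
$G(X)\to F(X)$ is bijective. Take such a morphism $\widetilde X\to X$ that
is an isomorphism outside a nowhere dense closed set $Z$, and let $E$ be the
preimage of $Z$. By induction $G(Z)=F(Z)$. By (\ref{loc}), $F(X)$ is the
pushout of $F(\widetilde X)\leftarrow F(E)\to F(Z)$. This gives a section
$F(X)\to G(X)$. Any $Y$ has a quasi-projective modification that is a
disjoint union of varieties, each mapping to $X$ through $\widetilde X$ or
through $Z$. By (\ref{loc}) and induction on $\dim Y$, the section is
surjective.

Two weaker forms of the conjectures are not decided here. One restricts
$\Omega$ to the subfunctor generated by nonsingular varieties, on which the
transformations of Theorem~\ref{main} vanish. The other concerns positive
degrees after the class of the affine line is inverted in $K$; the
transformations of Theorem~\ref{flex} kill all multiples of that class.

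\begin{thebibliography}{99}

\bibitem{bittner}
F. Bittner,
{\em The universal Euler characteristic for varieties of characteristic
zero}, Compos.\ Math.\ {\bf 140} (2004), 1011--1032.

\bibitem{bs}
S. Bloch and V. Srinivas,
{\em Remarks on correspondences and algebraic cycles},
Amer.\ J. Math.\ {\bf 105} (1983), 1235--1253.

\bibitem{bsy}
J.-P. Brasselet, J. Sch\"urmann and S. Yokura,
{\em Hirzebruch classes and motivic Chern classes for singular spaces},
J. Topol.\ Anal.\ {\bf 2} (2010), 1--55.

\bibitem{cs}
S. E. Cappell and J. L. Shaneson,
{\em Stratifiable maps and topological invariants},
J. Amer.\ Math.\ Soc.\ {\bf 4} (1991), 521--551.

\bibitem{fulton}
W. Fulton, {\em Intersection Theory}, Springer, Berlin, 1984.

\bibitem{ks}
M. Kashiwara and P. Schapira,
{\em Sheaves on Manifolds}, Springer, Berlin, 1990.

\bibitem{kmy}
G. Kennedy, C. McCrory and S. Yokura,
{\em Natural transformations from constructible functions to homology},
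C. R. Acad.\ Sci.\ Paris S\'er.\ I {\bf 319} (1994), 969--973.

\bibitem{ll}
M. Larsen and V. A. Lunts,
{\em Motivic measures and stable birational geometry},
Mosc.\ Math.\ J. {\bf 3} (2003), 85--95.

\bibitem{manin}
Yu.\ I. Manin,
{\em Rational points on algebraic curves over function fields},
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ {\bf 27} (1963), 1395--1440.

\bibitem{mochizuki}
T. Mochizuki,
{\em Asymptotic behaviour of tame harmonic bundles and an application to
pure twistor $D$-modules, I, II},
Mem.\ Amer.\ Math.\ Soc.\ {\bf 185} (2007), nos.\ 869, 870.

\bibitem{mumford}
D. Mumford,
{\em Rational equivalence of $0$-cycles on surfaces},
J. Math.\ Kyoto Univ.\ {\bf 9} (1969), 195--204.

\bibitem{sabbah}
C. Sabbah,
{\em Polarizable twistor $\mathcal D$-modules},
Ast\'erisque {\bf 300} (2005).

\bibitem{sw}
J. Sch\"urmann and J. Woolf,
{\em Witt groups of abelian categories and perverse sheaves},
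Ann.\ K-Theory {\bf 4} (2019), 621--670.

\bibitem{simpson}
C. T. Simpson,
{\em Higgs bundles and local systems},
Publ.\ Math.\ IH\'ES {\bf 75} (1992), 5--95.

\bibitem{verdier}
J.-L. Verdier,
{\em Stratifications de Whitney et th\'eor\`eme de Bertini--Sard},
Invent.\ Math.\ {\bf 36} (1976), 295--312.

\bibitem{yokura}
S. Yokura,
{\em Motivic characteristic classes}, arXiv:0812.4584.

\bibitem{youssin}
B. Youssin,
{\em Witt groups of derived categories},
$K$-Theory {\bf 11} (1997), 373--395.

\end{thebibliography}
\end{document}
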